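\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,booktabs}
\usepackage[textwidth=6in,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\F}{\mathbb F_2}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{Enumeration of groups acting regularly on hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic number of ways in which the $n$-dimensional hypercube is a Cayley graph. More precisely, we count the regular subgroups of its automorphism group, and their conjugacy classes, with exponentially small relative error. Almost every regular subgroup is given by a partial matching of the coordinates and a binary matrix. In particular, it has nilpotency class at most two and exponent at most four. We obtain a similar formula for the cube groups of Hagemeyer and Scott.

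We also prove that the number of pairwise non-isomorphic groups having the hypercube as a Cayley graph is $2^{n^2/4-(n/2)\log_2n+O(n)}$. This replaces the constant $1/64$ in Spiga's lower bound by the optimal constant $1/4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $n\geq1$, the \emph{hypercube} $Q_n$ is the graph with vertex set $\F^n$ in which two vertices are adjacent if they differ in exactly one coordinate. Its automorphism group is
\[
 \Aut(Q_n)=\F^n\rtimes S_n,
\]
where $(a,\lambda)$ acts by $v\mapsto a+\lambda v$. A subgroup is \emph{regular} if it acts freely and transitively on the vertices. Conjugacy classes of regular subgroups correspond to isomorphism classes of pairs consisting of a group and a symmetric generating set whose Cayley graph is isomorphic to $Q_n$. Let $R(n)$ be the number of regular subgroups, $C(n)$ the number of their conjugacy classes, and $I(n)$ the number of their isomorphism classes.

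The problem of enumerating these groups goes back to Dixon \cite{Dixon}, who solved it for $n\leq6$. Spiga \cite{Spiga} studied it for large $n$ and proved that
\[
 I(n)\geq2^{n^2/64-O(n\log n)}.
\]
Since $\Aut(Q_n)$ embeds into $S_{2n}$, upper bounds follow from the enumeration of permutation groups. Pyber's work \cite{Pyber} gives $R(n)\leq2^{O(n^2)}$. Roney-Dougal and Tracey \cite{RT} proved that $S_N$ has at most $2^{N^2/16+O(N^{3/2})}$ subgroups, which gives $R(n)\leq2^{n^2/4+O(n^{3/2})}$. These results leave the coefficient of $n^2$ undetermined.

Regular subgroups also occur in geometric group theory. They are the finite groups that act freely and transitively on the vertices of a CAT(0) cube complex. Those whose distinguished generators are involutions are the \emph{cube groups} of Hagemeyer and Scott \cite{HS}, that is, the finite right-angled mock reflection groups of \cite{Scott}.

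In this paper, we give asymptotic formulas for $R(n)$ and $C(n)$ and describe almost all regular subgroups. Choose $m$ disjoint pairs of coordinates, and regard the other $n-2m$ coordinates as singletons. Number the resulting $n-m$ parts with the pairs first, and let
\[
 p:\F^n\longrightarrow\F^{n-m}
\]
record the sum of the coordinates in each part. Let $M$ be an $m\times(n-m)$ matrix over $\F$ with no zero row. For $a\in\F^n$, let $\lambda_a$ be the product of the transpositions of those pairs $j$ for which $(Mp(a))_j=1$. Then
\begin{equation}\label{eq:standard}
 G(M)=\{(a,\lambda_a):a\in\F^n\}
\end{equation}
is a regular subgroup. We call these subgroups \emph{standard}. The construction is an analogue of Blackburn's construction of racks \cite{Blackburn}. Put
\[
 w(n,m)=\frac{2^{m(n-m)}}{m!\,(n-2m)!}
 \qquad(0\leq m\leq n/2).
\]

\begin{maintheorem}\label{thm:A}
There is a constant $c>0$ such that
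\begin{align*}
 C(n)&=\bigl(1+O(2^{-cn})\bigr)\sum_{m=0}^{\lfloor n/2\rfloor}w(n,m),\\
 R(n)&=\bigl(1+O(2^{-cn})\bigr)\,n!\sum_{m=0}^{\lfloor n/2\rfloor}2^{-m}w(n,m).
\end{align*}
In both counts, the non-standard subgroups account for a proportion $O(2^{-cn})$.
\end{maintheorem}

Table~\ref{tab:small} compares Dixon's values with the numbers of standard classes, computed from Proposition~\ref{prop:standard}. The predominance of standard subgroups is not yet visible in these dimensions.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lrrrrrr@{}}
\toprule
$n$&1&2&3&4&5&6\\
\midrule
All classes \cite{Dixon}&1&2&4&14&45&238\\
Standard classes&1&2&4&12&36&156\\
\bottomrule
\end{tabular}
\par\vspace{6pt}
\caption{Conjugacy classes of regular subgroups in small dimensions.}
\label{tab:small}
\end{table}

The same proof counts cube groups; see Corollary~\ref{cor:cube}. For abstract groups, we obtain the following result. All logarithms are to base two.

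\begin{maintheorem}\label{thm:B}
The number $I(n)$ of pairwise non-isomorphic groups having $Q_n$ as a Cayley graph satisfies
\[
 \log I(n)=\frac{n^2}{4}-\frac n2\log n+O(n).
\]
\end{maintheorem}

Unlike Theorem~\ref{thm:A}, this determines the count only up to an exponential factor.

To prove Theorem~\ref{thm:A}, we associate with each regular subgroup a set $D$ of coordinates, which is empty exactly when the subgroup is standard. Its cardinality $t$ is called the defect. We show that the group induced on the cube with coordinate set $D$ is generated by at most $23t/24$ elements. When $t$ is small compared with $n$, this makes subgroups of defect $t$ rarer than standard subgroups by a factor exponential in $tn$.

When $t$ is proportional to $n$, we can afford an error $o(n^2)$ in the exponent. The coordinate permutations of a regular subgroup lie in a product of iterated wreath products. After recording a small part of the subgroup, we encode the rest by a table of at most $n^2/4$ bits. We then show that a large defect saves a positive proportion of these bits.

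The strategy of first recording a small part of the structure comes from the enumeration of racks by Ashford and Riordan \cite{AR}. Our bounds on numbers of generators rest on an argument of Kov\'acs and Newman \cite{KN}, which we include. Long orbits are treated with Goursat's lemma, a standard tool for counting permutation groups; compare \cite{RT}. The first relation in \eqref{eq:square} is a form of Rump's cycle set identity \cite{Rump}; see \cite{Dehornoy} for the associated finite groups.

Section~\ref{sec:prelim} contains the basic relations and the bounds on generators. In Section~\ref{sec:standard}, we count standard subgroups. Sections~\ref{sec:small} and~\ref{sec:large} treat small and large defect, respectively. Section~\ref{sec:proof} proves Theorem~\ref{thm:A} and its corollaries, and Section~\ref{sec:iso} proves Theorem~\ref{thm:B}.

\section{Preliminaries and regular subgroups}\label{sec:prelim}

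\subsection{Cubes and 2-groups}
For a finite set $X$, let $Q_X$ be the hypercube with vertex set $V_X=\F^X$, and let $(e_x)_{x\in X}$ be the standard basis. We identify $V_X$ with the group of translations and write $\pi:\Aut(Q_X)\to\Sym(X)$ for the projection. An \emph{orbit} of $H\leq\Aut(Q_X)$ means an orbit of $\pi(H)$ on $X$, and a union of orbits is called \emph{invariant}. If $Y$ is invariant, forgetting the other coordinates defines a homomorphism $H\to\Aut(Q_Y)$. Its image is denoted by $H^Y$.

A \emph{frame} on $X$ is a group $T=\prod_\Omega T_\Omega$, where the sets $\Omega$ partition $X$, each $|\Omega|$ is a power of two, and $T_\Omega$ is a Sylow $2$-subgroup of $\Sym(\Omega)$. The group $T_\Omega$ is the automorphism group of a complete binary tree with leaf set $\Omega$. It has order $2^{|\Omega|-1}$, and if $|\Omega|\geq4$, it maps onto the dihedral group $D_8$ of order eight. Every $2$-subgroup of $\Sym(X)$ lies in a frame with the same orbits. A frame is determined by an ordering of $X$ and a division into intervals, so there are at most $2^{|X|}|X|!$ frames.

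For a finite $2$-group $H$, let $\Phi(H)$ be its Frattini subgroup and $d(H)$ its minimal number of generators. Recall that $\Phi(H)$ is generated by the squares and contains all commutators. By the Burnside basis theorem, a subset generates $H$ if and only if it spans $H/\Phi(H)$. Thus $d(H)=\dim\Hom(H,\F)$, and a subset that normally generates $H$ generates it.

\subsection{Regular subgroups}
Let $|X|=n$ and let $G\leq\Aut(Q_X)$ be regular, so that $|G|=2^n$. Write $g_a=(a,\lambda_a)$ for the element of $G$ sending $0$ to $a$. For $x\in X$, put
\[
 g_x=g_{e_x},\qquad \sigma_x=\lambda_{e_x}.
\]
For an invariant set $Y$, let $G_Y=\{g_a:a\in V_Y\}$. This is the stabilizer in $G$ of the face $V_Y$.

\begin{lemma}\label{lem:regular}
The group $G_Y$ is generated by the elements $g_y$ with $y\in Y$, and it maps isomorphically onto a regular subgroup of $\Aut(Q_Y)$. In particular, the permutations $\sigma_x$ determine $G$. For all $x,y\in X$,
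\begin{equation}\label{eq:square}
 g_x\,g_{\sigma_x^{-1}y}=g_y\,g_{\sigma_y^{-1}x},
 \qquad
 g_y\,g_{\sigma_y^{-1}y}=1.
\end{equation}
\end{lemma}
\begin{proof}
The element $g_ag_y$ sends $0$ to $a+e_{\lambda_ay}$. For $a\in V_Y$ and $y\in Y$, these are all the neighbours of $a$ in $Q_Y$. Since $Q_Y$ is connected, the $g_y$ generate $G_Y$. The image of $g_a\in G_Y$ in $\Aut(Q_Y)$ sends $0$ to $a$, which proves the second assertion. In the first relation, both sides send $0$ to $e_x+e_y$. In the second, both sides fix $0$.
\end{proof}

For an orbit $\Omega=\{y,y^*\}$ of size two, put $z_\Omega=e_y+e_{y^*}$. We call $\Omega$ a \emph{twin pair} if $\sigma_y=\sigma_{y^*}$.

\begin{lemma}\label{lem:twin}
An orbit $\Omega=\{y,y^*\}$ is a twin pair if and only if the translation $z_\Omega$ belongs to $G$. In any case, $\sigma_y$ and $\sigma_{y^*}$ agree on $\Omega$.
\end{lemma}
\begin{proof}
By \eqref{eq:square},
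\[
 g_{z_\Omega}=g_y\,g_{\sigma_y^{-1}y^*}
 =(g_{\sigma_y^{-1}y})^{-1}g_{\sigma_y^{-1}y^*}.
\]
Applying $\pi$ proves the first assertion. If one of $\sigma_y,\sigma_{y^*}$ exchanges $y$ and $y^*$, then \eqref{eq:square} shows that the other is its inverse, and so exchanges them too.
\end{proof}

An orbit is \emph{defective} if it is neither a singleton nor a twin pair. Let $D(G)$ be the union of the defective orbits. The \emph{defect} of $G$ is $|D(G)|$.

\subsection{Numbers of generators}
The following lemma is due to Kov\'acs and Newman \cite{KN}.

\begin{lemma}\label{lem:module}
Let $P$ be a finite $2$-group acting transitively on a set $\Omega$ of size $2^a$. Every submodule $U$ of the permutation module $\F^\Omega$ is generated by at most $\binom{a}{\lfloor a/2\rfloor}$ elements.
\end{lemma}
\begin{proof}
Choose subgroups $P_0<\cdots<P_a=P$, each of index two in the next, where $P_0$ is the stabilizer of a point $\omega$. Choose $h_i\in P_i\setminus P_{i-1}$. The points of $\Omega$ are
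\[
 \omega_E=h_a^{\epsilon_a}\cdots h_1^{\epsilon_1}\omega
 \qquad(E\subseteq\{1,\ldots,a\}),
\]
where $\epsilon$ is the indicator vector of $E$. Order them by $\sum_{i\in E}2^i$. The \emph{leading set} of a nonzero vector is the set $E$ indexing the largest point of its support.

Suppose that $u$ has leading set $E$ and $i\notin E$. Put $h=h_a^{\epsilon_a}\cdots h_{i+1}^{\epsilon_{i+1}}$. For $j\geq i$, the block $hP_j\omega$ consists of the points $\omega_{E'}$ for which $E'$ agrees with $E$ above $j$. The element $hh_ih^{-1}$ preserves all these blocks. Hence it preserves the set of points larger than every point of $hP_i\omega$, and $u$ vanishes on this set. Within $hP_i\omega$, the vector $u$ is supported on points $\omega_{E'}$ with $i\notin E'$, and $hh_ih^{-1}$ sends such a point to $\omega_{E'\cup\{i\}}$. Thus $hh_ih^{-1}u$ has leading set $E\cup\{i\}$.

Choose one vector of $U$ for each inclusion-minimal leading set occurring in $U$. The submodule they generate has the same leading sets as $U$, so it equals $U$. Sperner's theorem gives the bound.
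\end{proof}

Put
\[
 \rho(2^a)=\sum_{i=0}^a\binom{i}{\lfloor i/2\rfloor}.
\]
Then $\rho(2^a)/2^a\to0$. Since $\rho(8)=7$ and $\binom{i}{\lfloor i/2\rfloor}\leq\frac38 2^i$ for $i\geq3$, we also have $\rho(2^a)\leq\frac78 2^a$ for $a\geq3$.

\begin{lemma}\label{lem:normal}
Let $H\leq\Aut(Q_X)$ be a $2$-group. Every normal subgroup $N$ of $H$ is the normal closure in $H$ of at most $\sum_\Omega\rho(|\Omega|)$ elements, where the sum is over the orbits of $H$.
\end{lemma}
\begin{proof}
Suppose first that there is one orbit, of size $2^a$. Choose block systems $\mathcal B_0,\ldots,\mathcal B_a$, each refining the previous one, with $|\mathcal B_i|=2^i$. Let $N_i$ be the kernel of the action of $N$ on $\mathcal B_i$, and put $N_{a+1}=1$. For $0\leq i\leq a$, the group $N_i/N_{i+1}$ embeds as an $H$-submodule of $\F^{\mathcal B_i}$. Indeed, for $i<a$ we record the blocks whose halves are exchanged, and $N_a$ consists of translations. Now apply Lemma~\ref{lem:module} and lift the generators.

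In general, list the orbits as $\Omega_1,\Omega_2,\ldots$, and filter $N$ by its kernels on $Q_{\Omega_1\cup\cdots\cup\Omega_i}$. The successive quotients are normal subgroups of the groups $H^{\Omega_i}$, to which the first case applies.
\end{proof}

For an orbit of size four, the bound $\rho(4)=4$ is attained by an extraspecial group of order $32$; compare \cite{KP}. Transitivity on vertices excludes this possibility.

\begin{lemma}\label{lem:four}
Let $|\Omega|\geq4$, and let $H\leq\Aut(Q_\Omega)$ be a $2$-group that is transitive both on coordinates and on vertices. Every normal subgroup $N$ of $H$ is the normal closure of at most $\frac78|\Omega|$ elements.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:normal}, we may assume that $|\Omega|=4$. We show that three elements suffice. Write $V=V_\Omega$, $P=\pi(H)$, and $U=N\cap V$. The group $\pi(N)\leq D_8$ is generated by two elements, so we may assume that the module $U$ is not cyclic.

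If $P$ contains a $4$-cycle, then every submodule of $V$ is cyclic. Hence $P$ is the regular Klein four-group, and $V$ is the regular module of $\F[P]\cong\F[u,v]/(u^2,v^2)$. The only non-principal ideal of this ring is $(u,v)$. Thus $U$ is the submodule of vectors of even weight, which has two generators. If $\pi(N)\neq P$, we are done. Suppose that $\pi(N)=P$.

If $V\leq H$, take two elements of $N$ whose images generate $P$. Their commutators with $V$ generate $U$, so their normal closure is $N$. Otherwise, $H\cap V=U$ and $H=N$. By transitivity on vertices, $N$ contains an element $g=(a,\lambda)$ with $a$ of odd weight, and $\lambda\neq1$. Since $a$ is a unit of $\F[P]$, the translation $g^2=(1+\lambda)a$ lies outside $(uv)$. It therefore generates the module $U$ together with one further vector. This vector, $g$, and a lift of a second generator of $P$ normally generate $N$.
\end{proof}

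\section{Standard subgroups}\label{sec:standard}

\begin{proposition}\label{prop:standard}
A regular subgroup has defect zero if and only if it is standard. The number of standard subgroups with $m$ pairs is
\[
 \frac{n!}{2^m\,m!\,(n-2m)!}\,(2^{n-m}-1)^m.
\]
Their conjugacy classes correspond to the orbits of $S_m\times S_{n-2m}$ on the $m\times(n-m)$ binary matrices with no zero row. Here $S_m$ simultaneously permutes the rows and the first $m$ columns, and $S_{n-2m}$ permutes the other columns.
\end{proposition}
\begin{proof}
The map $p$ is invariant under the transpositions of the chosen pairs. Hence $\lambda_{a+\lambda_ab}=\lambda_a\lambda_b$, and \eqref{eq:standard} is a regular subgroup. Since $M$ has no zero row, its orbits are the chosen parts. The pairs are twin pairs, so the defect is zero. Moreover, the subgroup determines the parts, and it determines $M$ once they are numbered.

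Conversely, let $G$ have defect zero, and define $p$ using its orbits. Then $g_a\mapsto p(a)$ is a surjective homomorphism. By Lemma~\ref{lem:twin}, its kernel consists of translations. Thus $\pi|_G$ factors through a linear map $M:\F^{n-m}\to\F^m$, and $G=G(M)$. This proves the first two assertions.

Finally, $\Aut(Q_n)=S_nG$ for every regular subgroup $G$. Hence conjugate regular subgroups are conjugate under $S_n$. Exchanging the two coordinates of a pair leaves $M$ unchanged, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:burnside}
There is $c>0$ such that, uniformly for $n/4\leq m\leq n/2$, the number of conjugacy classes of standard subgroups with $m$ pairs is $(1+O(2^{-cn}))w(n,m)$. Moreover, there are $O(2^{m^2}/m!)$ binary $m\times m$ matrices up to simultaneous permutation of rows and columns.
\end{lemma}
\begin{proof}
Apply the orbit-counting lemma. The proportion of matrices with a zero row is at most $n2^{-n/2}$. At most $n^k$ group elements move exactly $k$ columns. Each of them moves at least $(m-1)k$ off-diagonal positions, and therefore fixes at most a proportion $2^{-(m-1)k/2}$ of all matrices. The relative contribution of the nonidentity elements is thus at most
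\[
 \sum_{k\geq2}\bigl(n2^{-(m-1)/2}\bigr)^k,
\]
which is exponentially small. The same estimate with $n=2m$ gives the second assertion.
\end{proof}

\section{Subgroups with small defect}\label{sec:small}

The groups $D_8^m\leq\Aut(Q_{2m})$ need as many generators as there are coordinates. The next lemma shows that the group induced on the defective coordinates needs substantially fewer.

\begin{lemma}\label{lem:rank}
Let $K\leq\Aut(Q_D)$ be a $2$-group that is transitive on vertices and fixes no coordinate. Suppose that $z_\Omega\notin\Phi(K)$ for every orbit $\Omega$ of size two. Then $d(K)\leq\frac{23}{24}|D|$.
\end{lemma}
\begin{proof}
List the orbits as $\Omega_1,\Omega_2,\ldots$. Let $N_i$ be the image in $K^{\Omega_i}$ of the kernel of $K$ on $Q_{\Omega_1\cup\cdots\cup\Omega_{i-1}}$. Let $\nu_i$ be the least number of elements whose normal closure in $K^{\Omega_i}$ is $N_i$. Lifting these elements gives $d(K)\leq\sum_i\nu_i$.

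If $|\Omega_i|\geq4$, then $\nu_i\leq\frac78|\Omega_i|$ by Lemma~\ref{lem:four}. If $|\Omega_i|=2$, then $K^{\Omega_i}$ is cyclic of order four or equals $\Aut(Q_{\Omega_i})\cong D_8$. Thus $\nu_i\leq1$ unless $N_i\cong D_8$, in which case $\nu_i=2$. Let $\mathcal J$ be the set of orbits of size two with $N_i\cong D_8$, and let $E$ be the union of all other orbits. Then
\begin{equation}\label{eq:rank}
 d(K)\leq|D|-|E|/8.
\end{equation}

By the definition of $\mathcal J$, the projection of $K$ to $\prod_{\Omega\in\mathcal J}\Aut(Q_\Omega)\cong D_8^{|\mathcal J|}$ is surjective. Let $N$ be the kernel of $K\to K^E$. Its image in this product has index at most $|K^E|\leq4^{|E|}$.

Suppose that some $u\in N$ has a noncentral component at $\Omega\in\mathcal J$. Choose $v\in K$ whose component at $\Omega$ does not commute with that of $u$, and whose other components in $\mathcal J$ are trivial. Since $u$ is trivial on $Q_E$, we have $[u,v]=z_\Omega$, contrary to the hypothesis. Hence the image of $N$ is central and has index at least $4^{|\mathcal J|}$. It follows that $|\mathcal J|\leq|E|$ and $|D|\leq3|E|$. Now apply \eqref{eq:rank}.
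\end{proof}

Put $m_0=\lfloor n/2\rfloor$.

\begin{proposition}\label{prop:small}
There is $c>0$ such that the regular subgroups of $\Aut(Q_n)$ with defect between $1$ and $n/500$ form $O(2^{-cn}w(n,m_0))$ conjugacy classes. Their total number is $O(2^{-cn}n!\,2^{-m_0}w(n,m_0))$.
\end{proposition}
\begin{proof}
Let $G$ have defect $t$, with $m$ twin pairs and $f$ fixed coordinates. Write $D=D(G)$ and $q=m+f$. Number the non-defective orbits from $1$ to $q$, with the pairs first, and choose a point $x_i$ in the $i$th one.

We first describe $K=G^D$. Let $p:G\to\F^q$ be the homomorphism recording the sums of the coordinates of the translation part over the non-defective orbits. Let $Z$ be the central subgroup generated by the translations $z_\Omega$ of the twin pairs. Comparing orders gives $\ker p=Z\times G_D$. The image $K_0$ of $\ker p$ in $K$ is therefore a regular normal subgroup, isomorphic to $G_D$. By \eqref{eq:square} and the definition of a twin pair, the permutations $\alpha_i=\sigma_{x_i}|_D$ commute and have order at most two. Thus
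\[
 K=K_0\rtimes A,\qquad A=\langle\alpha_1,\ldots,\alpha_q\rangle\cong\F^{\tau}
\]
for some $\tau\leq t$. If $s$ is the dimension of the space of $A$-invariant homomorphisms $K_0\to\F$, then $d(K)=s+\tau$.

For $1\leq j\leq m$, let $\chi_j:G\to\F$ record whether the $j$th pair is exchanged. It vanishes on $Z$ and induces an $A$-invariant homomorphism $\bar\chi_j:K_0\to\F$. This extends to $K$, so it vanishes on $\Phi(K)\leq K_0$. Suppose that $z_\Omega\in\Phi(K)$ for an orbit $\Omega\subseteq D$ of size two. Then $\lambda_{z_\Omega}$ is trivial on $D$ and on every twin pair. Hence $z_\Omega\in G$, contradicting Lemma~\ref{lem:twin}. Lemma~\ref{lem:rank} now gives
\begin{equation}\label{eq:saving}
 s+\tau\leq t-t/24.
\end{equation}

We next count the possibilities for $G$, given $D$ and the twin pairs. All the permutations $\sigma_x$ are determined by
\[
 K_0,\quad A,\quad(\alpha_i)_{i\leq q},\quad
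 (\bar\chi_j)_{j\leq m},\quad(\chi_j(g_{x_i}))_{j\leq m,\,i\leq q}.
\]
After choosing a frame on $D$, each of $K_0$ and $A$ is determined by $t$ elements of that frame. There are therefore at most $2^tt!\,2^{2t^2}\leq2^{4t^2}$ pairs $(K_0,A)$. For each pair, there are $2^e$ choices for the other data, where
\[
 e=\tau q+sm+mq\leq(m+\tau)(q+s).
\]
By \eqref{eq:saving}, the sum of the last two factors is at most $n-t/24$. Their difference is $f+s-\tau\geq f-t$. With $y=\max(f-t,0)$, we obtain
\begin{equation}\label{eq:exponent}
 e\leq\frac{n^2}4-\frac{tn}{48}+t^2-\frac{y^2}4.
\end{equation}

To count subgroups, we multiply by the number of choices of $D$ and the pairs, which is at most $n!/(2^mm!)$. To count conjugacy classes, we put $D$ and the pairs in fixed positions. We may also permute the pairs so that the matrix $(\chi_j(g_{x_i}))_{i,j\leq m}$ is a chosen representative of its $S_m$-orbit. By Lemma~\ref{lem:burnside}, this multiplies the bound by $O(1/m!)$.

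We have $w(n,m_0)\geq2^{n^2/4-1}/m_0!$ and
\[
 \frac{m_0!}{m!}\leq\frac{2^{m_0}m_0!}{2^mm!}
 \leq n^{(t+f)/2}\leq n^{t+y/2}.
\]
Moreover, $n^{y/2}2^{-y^2/4}\leq2^{(\log n)^2/4}$. Thus, for given $t$ and $f$, the number of classes divided by $w(n,m_0)$ is at most
\[
 2^{-tn/48+5t^2+O(t\log n+\log^2n)}.
\]
The same bound holds for the number of subgroups divided by $n!\,2^{-m_0}w(n,m_0)$. For $1\leq t\leq n/500$ and large $n$, this is at most $2^{-tn/100}$. Summing over $t$ and $f$ completes the proof.
\end{proof}

\section{Subgroups with large defect}\label{sec:large}

Call a family of regular subgroups \emph{negligible} if there is $c>0$ such that it contains at most $2^{(1/4-c)n^2}$ subgroups of $\Aut(Q_n)$ for all large $n$. Our aim is to show that, for every $\varepsilon>0$, the subgroups of defect at least $\varepsilon n$ form a negligible family.

\subsection{Encoding a regular subgroup}\label{subsec:encoding}
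Fix an integer $b\geq2$. Terms $o(n^2)$ below may depend on $b$. Let $G$ be regular, and let $L$ be the union of its orbits of size greater than $b$. For an invariant set $S$ and an orbit $\Omega$, put
\[
 A_\Omega=\pi(G_S)|_\Omega.
\]
If $x$ and $\Omega$ lie outside $S$, call the pair $(x,\Omega)$ \emph{exceptional} when $\sigma_x|_\Omega\notin A_\Omega$.

\begin{lemma}\label{lem:sample}
There is an invariant set $S\supseteq L$ with $|S|\leq|L|+b\sqrt n$ such that each $x\notin S$ belongs to at most $\sqrt n$ exceptional pairs.
\end{lemma}
\begin{proof}
Start with $S=L$. Whenever some $x$ violates the conclusion, add its orbit to $S$. This increases $\sum_{\Omega\not\subseteq L}\log|A_\Omega|$ by more than $\sqrt n$. The sum is always at most $n$, so there are at most $\sqrt n$ steps.
\end{proof}

Fix such a set $S$, and let $\mathcal O$ be the set of orbits outside $S$. For $\Omega\in\mathcal O$, call the orbits of $A_\Omega$ the \emph{cells} of $\Omega$. Let $c_\Omega$ be their number, and put $\tau_\Omega=\log|A_\Omega|$. Then
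\begin{equation}\label{eq:cells}
 c_\Omega+\tau_\Omega\leq|\Omega|,
\end{equation}
with equality exactly when $A_\Omega$ is a frame. Choose a set $B$ containing one point of each cell, and put $r=|B|$ and $\tau=\sum_{\Omega\in\mathcal O}\tau_\Omega$. Thus $r+\tau\leq n$.

Rewrite \eqref{eq:square} as
\begin{equation}\label{eq:move}
 g_{x'}=g_y^{-1}g_xg_{y'},
 \qquad x'=\sigma_y^{-1}x,\quad y'=\sigma_x^{-1}y.
\end{equation}
If $y\in S$, then $y'\in S$. Hence all the elements $g_x$ indexed by one cell lie in the same double coset of $G_S$. For every invariant set $Y\supseteq S$, it follows that
\begin{equation}\label{eq:generate}
 G_Y=\langle G_S,\ g_x:x\in B\cap Y\rangle.
\end{equation}

A \emph{record} of $G$ consists of the following data:
\begin{enumerate}
\item a frame containing $\pi(G)$ with the same orbits, and the sets $S$ and $B$;
\item the permutations $\sigma_y$ for $y\in S$, and the restrictions $\sigma_x|_S$ for all $x$;
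\item the exceptional pairs $(x,\Omega)$, with the restrictions $\sigma_x|_\Omega$.
\end{enumerate}
These items take $O(n\log n)$, at most $2n|S|$, and $O(n^{3/2}\log n)$ bits, respectively. For each fixed $\delta\geq0$, there are therefore at most
\begin{equation}\label{eq:records}
 2^{2\delta n^2+o(n^2)}
\end{equation}
records with $|L|\leq\delta n$. This remains true if we add $O(n\log n)$ bits to each record.

A record determines the groups $A_\Omega$. By \eqref{eq:generate}, it determines $G$ together with the \emph{table}
\[
 (\sigma_x|_\Omega)_{x\in B,\ \Omega\in\mathcal O}.
\]
Each entry either lies in $A_\Omega$ or is given by the record. Thus there are at most $2^{r\tau}\leq2^{n^2/4}$ tables for each record. Taking $L=\emptyset$ gives the following bound.

\begin{lemma}\label{lem:bounded}
For fixed $b$, at most $2^{n^2/4+o(n^2)}$ regular subgroups have all their orbits of size at most $b$.\qed
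\end{lemma}

\subsection{Long orbits}

\begin{lemma}\label{lem:long}
For every $0<\delta\leq1$ there is $b$ such that the regular subgroups having at least $\delta n$ coordinates in orbits of size greater than $b$ form a negligible family.
\end{lemma}
\begin{proof}
Choose $b$ such that $\rho(2^a)\leq\delta2^a/56$ whenever $2^a>b$, and put $k=\lfloor\delta n/56\rfloor$. Let $L$ be as above, with $|L|\geq\delta n$, and put $Y=X\setminus L$. Fix a frame $T$ containing $\pi(G)$ with the same orbits. There are $2^{o(n^2)}$ choices, and $G$ lies in the group $V_X\rtimes T$ of order at most $2^{2n}$.

By Lemma~\ref{lem:normal}, each normal subgroup of $G^L$ is the normal closure of $k$ elements. In particular, $d(G^L)\leq k$, so there are at most $2^{2nk}$ choices for $G^L$. The kernel of $G\to G^L$ lies in $G_Y$. Hence $G^Y$ is generated by the image of $G_Y$ and $k$ further elements. By Lemmas~\ref{lem:regular} and~\ref{lem:bounded}, there are at most $2^{|Y|^2/4+2nk+o(n^2)}$ choices for $G^Y$.

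By Goursat's lemma, the subdirect product $G\leq G^L\times G^Y$ is determined by normal subgroups $N_1\trianglelefteq G^L$ and $N_2\trianglelefteq G^Y$ and an isomorphism $G^L/N_1\to G^Y/N_2$. All these groups have order at most $2^n$. There are at most $2^{nk}$ choices for $N_1$, and at most $2^{nk}$ isomorphisms for given $N_1,N_2$.

It remains to count the choices for $N_2$. The centre of $G^L/N_1$ is the image of a normal subgroup of $G^L$, so it is generated by $k$ elements. Choose $k$ linear characters of this centre with trivial common kernel, and an irreducible character of $G^L/N_1$ lying over each. The intersection of their kernels is a normal subgroup of a $2$-group meeting the centre trivially, so it is trivial. Consequently, $N_2$ is an intersection of kernels of $k$ irreducible characters of $G^Y$. This leaves at most $2^{nk}$ choices.

The logarithm of the number of possibilities for $G$ is therefore at most
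\[
 \frac{(1-\delta)^2n^2}{4}+7nk+o(n^2)
 \leq\Bigl(\frac14-\frac\delta8+o(1)\Bigr)n^2.\qedhere
\]
\end{proof}

\subsection{Many defective orbits}

\begin{lemma}\label{lem:many}
For every $0<\kappa\leq1$, the regular subgroups with at least $\kappa n$ defective orbits form a negligible family.
\end{lemma}
\begin{proof}
Put $\delta=\kappa/12000$, and choose $b$ as in Lemma~\ref{lem:long}. We may assume that $|L|<\delta n$ and that $n$ is large. We use the notation of Subsection~\ref{subsec:encoding}. By \eqref{eq:records}, it suffices to show that, after adding $O(n\log n)$ bits to a record, there are at most
\begin{equation}\label{eq:goal}
 2^{n^2/4-\kappa n^2/3000}
\end{equation}
possibilities for $G$. If $r<0.45n$, then $r\tau\leq r(n-r)\leq n^2/4-n^2/400$, which is enough. Assume that $r\geq0.45n$.

At least $\kappa n/2$ defective orbits belong to $\mathcal O$. Each has one of the following types:
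\begin{enumerate}
\item $A_\Omega$ is not a frame;
\item $A_\Omega$ is a frame, $c_\Omega\geq2$, and every cell has size at most two;
\item $A_\Omega$ is a frame, and some cell has size at least four;
\item $\Omega$ is a single cell of size two and is not a twin pair.
\end{enumerate}
Some type occurs at least $\kappa n/8$ times. We add this type to the record, together with the sets and the witnesses chosen below.

\emph{Type 1.} The inequality \eqref{eq:cells} is strict for each such orbit. Hence $r+\tau\leq(1-\kappa/8)n$, which gives \eqref{eq:goal}.

\emph{Type 2.} We show that many rows of the table can be omitted. Let $\Omega$ have this type. Since $\Omega$ is an orbit with at least two cells, there are $x\in\Omega$ and $y\notin S$ such that $x$ and $x'=\sigma_y^{-1}x$ lie in different cells. Put $y'=\sigma_x^{-1}y$.

If $y\notin\Omega$, call the orbit $\Omega'$ of $y$ the \emph{helper} of $\Omega$. By \eqref{eq:move}, the generator indexed by the point of $B$ in the cell of $x'$ lies in the group generated by $G_S$, $G_{\Omega'}$, and the other generators indexed by $B\cap\Omega$.

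Suppose instead that $y\in\Omega$. Put $H=G_{S\cup\Omega}$. For $u\in\Omega$, let $[u]$ be the image of $g_u$ in the elementary abelian group $H/\Phi(H)G_S$. It depends only on the cell of $u$. We claim that the resulting $c_\Omega$ vectors are linearly dependent. Assume otherwise, and put $y^\circ=\sigma_y^{-1}y$. By \eqref{eq:square},
\[
 [y^\circ]=[y],\qquad [x]+[x']=[y]+[y'].
\]
Since $[x]\neq[x']$, we have $x\neq y$ and $[y]\in\{[x],[x']\}$. If $[y]=[x]$, then $\{x,y\}$ is a cell. If $[y]=[x']$, then $\{x',y^\circ\}$ is a cell. In either case, the two sets meet in exactly one point, and $\sigma_y^{-1}$ maps the first onto the second. The frame $A_\Omega$ contains the transposition of each cell of size two. Hence $\pi(G)|_\Omega$ contains both $(x\ y)$ and $(x'\ y^\circ)$. Their product has order three, a contradiction. This proves the claim. By the Burnside basis theorem, $H$ is generated by $G_S$ and $c_\Omega-1$ of the generators indexed by $B\cap\Omega$.

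Choose a linear order on $\mathcal O$. Reversing it if necessary, we may assume that at least half of the orbits having a helper come after their helper. By induction along this order, we can omit at least $\kappa n/16$ points of $B$ and still generate $G$ together with $G_S$. The shorter table has $r'$ rows, where $r'+\tau\leq(1-\kappa/16)n$. This gives \eqref{eq:goal}.

For the last two types, we choose a union $J$ of $\lfloor\kappa n/400\rfloor$ orbits of that type with $|J|\leq0.04n$. In type 3, this is possible because at least $\kappa n/16$ of the orbits have size at most $16/\kappa$. In type 4, Lemma~\ref{lem:twin} gives, for each $\Omega=\{y,y^*\}$, another orbit on which $\sigma_y$ and $\sigma_{y^*}$ differ. Call it the \emph{witness} of $\Omega$. A loopless directed graph with out-degrees at most one is $3$-colourable. We can therefore choose $J$ so that the witnesses of its orbits lie outside $J$.

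Put $H=G_{X\setminus J}$ and $r'=|B\setminus J|\geq0.41n$. First specify all entries $\sigma_x|_\Omega$ of the table except those with $x\in B\setminus J$ and $\Omega\subseteq J$. By \eqref{eq:generate}, this determines the image of $H$ in $\Aut(Q_{X\setminus J})$. By Lemma~\ref{lem:regular}, we then know $H$ as an abstract group with its generators $g_x$, and we know $\sigma_x|_{X\setminus J}$ for every $x\notin J$. We also know $G_{S\cup\Omega}$, as a subgroup of $\Aut(Q_X)$, for every orbit $\Omega\subseteq J$. We will show that the missing part of each column $\Omega\subseteq J$ has at most
\begin{equation}\label{eq:column}
 2^{r'\tau_\Omega-n/5}
\end{equation}
possible values. This saves $\lfloor\kappa n/400\rfloor n/5$ bits from the bound $r\tau\leq n^2/4$ and proves \eqref{eq:goal}.

\emph{Type 3.} Fix an epimorphism $A_\Omega\to D_8$. Let $H_\Omega\leq H$ be generated by $G_S$ and those $g_x$, with $x\in B\setminus J$, for which $(x,\Omega)$ is not exceptional. The action on $\Omega$ gives an epimorphism $H_\Omega\to A_\Omega\to D_8$. Its kernel is the kernel of an irreducible character of degree two, and $H_\Omega$ has at most $|H_\Omega|/4$ such characters. Since $|\Aut(D_8)|=8$, there are at most $2^{n+1}$ possible epimorphisms. Each leaves at most $2^{\tau_\Omega-3}$ choices for every missing entry. As $3r'-n-1\geq n/5$ for large $n$, this proves \eqref{eq:column}.

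\emph{Type 4.} Write $\Omega=\{y,y^*\}$, and let $\Omega'$ be its witness. For $x\notin J$, equation \eqref{eq:square} gives
\[
 \sigma_{\sigma_x^{-1}y}=\sigma_x^{-1}\sigma_y\,\sigma_{\sigma_y^{-1}x}.
\]
Both $x$ and $\sigma_y^{-1}x$ lie outside $J$, so the restriction of the right-hand side to $\Omega'$ is known. The restrictions of $\sigma_y$ and $\sigma_{y^*}$ to $\Omega'$ are known and distinct. Hence $\sigma_x^{-1}y$ is determined, and so is $\sigma_x|_\Omega$. There is thus at most one way to complete the column, which proves \eqref{eq:column}.
\end{proof}

\begin{proposition}\label{prop:large}
For every $0<\varepsilon\leq1$, the regular subgroups of defect at least $\varepsilon n$ form a negligible family.
\end{proposition}
\begin{proof}
Choose $b$ as in Lemma~\ref{lem:long} for $\delta=\varepsilon/2$. Outside a negligible family, a subgroup of defect at least $\varepsilon n$ has at least $\varepsilon n/2$ coordinates in defective orbits of size at most $b$. Apply Lemma~\ref{lem:many} with $\kappa=\varepsilon/(2b)$.
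\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We have $w(n,m_0)=2^{n^2/4-O(n\log n)}$. The standard subgroups with $m<n/4$, and the corresponding terms of the two sums, contribute at most $2^{3n^2/16+O(n\log n)}$. By Proposition~\ref{prop:standard} and Lemma~\ref{lem:burnside}, both formulas therefore hold if only standard subgroups are counted.

Every other regular subgroup has positive defect. Those of defect at most $n/500$ make an exponentially small relative contribution to both counts by Proposition~\ref{prop:small}. The remaining subgroups form a negligible family by Proposition~\ref{prop:large}, so their relative contribution to both counts is exponentially small as well.
\end{proof}

\begin{corollary}\label{cor:typical}
Choose uniformly at random either a regular subgroup of $\Aut(Q_n)$ or a conjugacy class of such subgroups. With probability tending to one, the group has nilpotency class at most two and exponent at most four, fixes $(1+o(1))\log n$ coordinates, and permutes the other coordinates in orbits of size two.
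\end{corollary}
\begin{proof}
By Theorem~\ref{thm:A}, it suffices to consider standard subgroups. The translations $z_\Omega$ generate a central elementary abelian subgroup of $G(M)$ with elementary abelian quotient. This gives the assertions about class and exponent. For $f=n-2m$, we have
\[
 \frac{w(n,m-1)}{w(n,m)}=\frac{m}{2^{f+1}(f+1)(f+2)}.
\]
For fixed $\varepsilon>0$, this ratio tends uniformly to infinity when $f\leq(1-\varepsilon)\log n$, and uniformly to zero when $f\geq(1+\varepsilon)\log n$. The corresponding ratio in the count of subgroups is twice as large. In both counts, $f/\log n$ therefore tends to one in probability.
\end{proof}

We now count cube groups. Two of them are called equivalent if there is an isomorphism between them preserving the distinguished generating sets.

\begin{corollary}\label{cor:cube}
There is $c>0$ such that the number of equivalence classes of cube groups with $n$ generators is
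\[
 \bigl(1+O(2^{-cn})\bigr)\sum_{m=0}^{\lfloor n/2\rfloor}
 \frac{2^{m(n-m-1)}}{m!\,(n-2m)!}.
\]
\end{corollary}
\begin{proof}
By \eqref{eq:square}, the element $g_x$ is an involution if and only if $\sigma_x$ fixes $x$. We must therefore count the conjugacy classes of regular subgroups satisfying this condition for every $x$. For $G(M)$, the condition is that $M_{jj}=0$ for $1\leq j\leq m$. The proof of Lemma~\ref{lem:burnside} uses only off-diagonal positions. It applies to these matrices, with each count multiplied by $2^{-m}$, and gives the stated main term.

In the proof of Proposition~\ref{prop:small}, the condition forces $\chi_j(g_{x_j})=0$ for $j\leq m$. The upper bound is thus multiplied by $2^{-m}$, while the term $w(n,m_0)$ is multiplied by $2^{-m_0}$. Their ratio increases by $2^{m_0-m}\leq2^{t+y/2}$, which is absorbed by replacing $n^{t+y/2}$ with $(2n)^{t+y/2}$ in that proof. Proposition~\ref{prop:large} applies without change.
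\end{proof}

\section{Isomorphism types}\label{sec:iso}

Non-conjugate regular subgroups can be isomorphic. We show that the isomorphism type of a typical group $G(M)$ with $n=2m$ nevertheless determines $M$ up to $2^mm!$ possibilities.

Let $M$ be an $m\times m$ binary matrix. Let $x_1,\ldots,x_m$ be the coordinate functions on $\F^m$, and let $\ell_1,\ldots,\ell_m$ be the linear forms given by the rows of $M$. Put $q_j=x_j\ell_j$. A quadratic form is \emph{decomposable} if it is a product of two linear forms; this includes the zero form. Call $M$ \emph{generic} if it has no zero row and no sum $\sum_{j\in E}q_j$ with $|E|\geq2$ is decomposable. We will use the fact that a product of two nonzero linear forms is a nonzero function, since a vector space is not a union of two proper subspaces.

\begin{lemma}\label{lem:generic}
The proportion of generic matrices tends to one as $m\to\infty$.
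\end{lemma}
\begin{proof}
Choose $M$ uniformly. A zero row occurs with probability at most $m2^{-m}$. Let $|E|=k\geq2$. The form $\sum_{j\in E}q_j$ is uniformly distributed in the span of the monomials $x_jx_i$ with $j\in E$. This space has dimension $km-k(k-1)/2$.

Every form in it vanishes on the subspace where $x_j=0$ for all $j\in E$. If the form is decomposable, one of its factors must vanish there. The space therefore contains at most $2^{k+m}$ decomposable forms, and the probability of obtaining one is at most
\[
 2^{-(k-1)m+k(k+1)/2}\leq2^{-km/4}
 \qquad(m\geq6).
\]
The last inequality holds for $k=2$ and $k=m$, and hence for all intermediate $k$ by convexity of the exponent. Since $\sum_{k\geq2}(m2^{-m/4})^k\to0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
As in the proof of Proposition~\ref{prop:small}, we have $w(n,m)\leq2^{O(\log^2n)}w(n,m_0)$ for all $m$. The upper bound now follows from $I(n)\leq C(n)$, Theorem~\ref{thm:A}, and Stirling's formula.

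For the lower bound, suppose first that $n=2m$, and let $M$ be generic. Let $z_1,\ldots,z_m$ be the translations associated with the pairs, and let $Z$ be the group they generate. In $G(M)$,
\[
 g_a^2=\sum_{j=1}^mq_j(p(a))\,z_j.
\]
The forms $q_j$ are linearly independent, so the squares generate $Z$. Hence $Z=\Phi(G(M))$, and $p$ identifies the Frattini quotient with $\F^m$. The span of the $q_j$ consists of the composites of the squaring map with the linear forms on $Z$. It is thus an isomorphism invariant, up to a linear change of variables. Its nonzero decomposable elements are exactly $q_1,\ldots,q_m$.

Let $M'$ be generic with $G(M')\cong G(M)$, and write $q'_j=x_j\ell'_j$ for its forms. Then there are $\theta\in\mathrm{GL}_m(\F)$ and $\beta\in S_m$ such that $q'_j\circ\theta=q_{\beta(j)}$ for all $j$. The linear form $x_j\circ\theta$ equals one wherever $q_{\beta(j)}$ does. It is therefore $x_{\beta(j)}$ or $\ell_{\beta(j)}$. This leaves at most $2^mm!$ pairs $(\beta,\theta)$. Each pair determines the forms $q'_j$, and hence the rows $\ell'_j$ of $M'$. By Lemma~\ref{lem:generic},
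\[
 I(2m)\geq(1-o(1))\frac{2^{m^2}}{2^m\,m!}.
\]

Finally, if $G$ acts regularly on $Q_{2m}$, then $G\times\mathbb Z/2\mathbb Z$ acts regularly on $Q_{2m+1}$. Cancellation for direct products of finite groups gives $I(2m+1)\geq I(2m)$. Stirling's formula now gives the lower bound for both parities.
\end{proof}

\end{document}
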